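\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\odim}{\dim^{\rm open}}
\newcommand{\cdim}{\dim^{\rm closed}}
\newcommand{\ndim}{\dim^{\rm nondeg}}
\newcommand{\Cplain}{\code_{\rm plain}}
\newcommand{\Cpin}{\code_{\rm pin}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Sparse convex codes of unbounded dimension]{Convex neural codes of sparsity three have unbounded embedding dimension}
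\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex neural code in which at most two neurons fire together can always be realized in $\R^3$. Whether any bound holds when three neurons may fire together has been an open question, for both open and closed convex sets. We show that there is no bound in either case: $3$-sparse codes on $n$ neurons can have finite open, or finite closed, embedding dimension at least $n^{1/3}/60$. The main tool is a rigidity theorem for open convex sets, which gives an open counterpart to the rigid structures of Chan {\em et al.} We also construct $3$-sparse codes with open embedding dimension at most $4$ and arbitrarily large finite closed embedding dimension. Finally, we show that, without a sparsity assumption, the largest finite closed embedding dimension on $n$ neurons is $2^n$ up to a factor of order $\sqrt n$.
\end{abstract}

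\maketitle

\section{Introduction}

How many dimensions are needed to realize a given intersection pattern by convex sets, when no point lies in more than a few of the sets? Intersection patterns of this kind, called {\em neural codes}, model the activity of place cells, each of which fires in a roughly convex region of an animal's environment~\cite{neural-ring}. The least dimension in which a code can be realized by convex open (or closed) sets is its {\em open} (or {\em closed}) {\em embedding dimension}. It measures what the firing patterns alone reveal about the dimension of the stimulus space. Since few place cells fire at once, special attention has gone to {\em $k$-sparse} codes, those in which every codeword has at most $k$ neurons.

Earlier results suggest that sparsity limits the dimension. Every convex $2$-sparse code is realizable in $\R^3$~\cite{sparse}. A $k$-sparse code that is closed under intersections has closed embedding dimension at most $2k-1$~\cite{phenomena}. If one prescribes only which sets meet, and not which sets cover which, then dimension $2k-1$ always suffices (see~\cite{tancer-survey}). In particular, no argument based on the nerve of a $3$-sparse code gives a lower bound greater than $5$.

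Jeffs, Siegel, Staudinger, and Wang~\cite[\S1]{gaps} posed three questions about $3$-sparse convex codes. The one they single out as most crucial is whether the open or closed embedding dimension is uniformly bounded. We prove that neither is. For all large $n$, there is a $3$-sparse code on at most $n$ neurons whose open embedding dimension is finite and at least $n^{1/3}/60$, and likewise for the closed embedding dimension (Theorem~\ref{thm:main}). So sparsity three is exactly where boundedness fails.

Our starting point is the notion of a {\em rigid structure}, due to Chan, Johnston, Lent, Ruys de Perez, and Shiu~\cite{source}: a union of receptive fields that is convex in every closed-convex realization. They used rigid structures to preclude closed-convexity, and Jeffs used them to build (non-sparse) codes with prescribed embedding dimensions~\cite{vectors}. We exploit the fact that many rigid structures can pass through one point, even when only three neurons fire there. A sparse code can thus force a hidden family of convex sets that is far from sparse.

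The main difficulty lies with open sets, for which the rigid structures of~\cite{source} can bend. The standard example of bending is a five-neuron code realized by a ``pinwheel'' of sectors around a missing point. We show that this example is rigid in its own way: in every open-convex realization, in every dimension, its union is a convex set with a flat of codimension two removed (Proposition~\ref{prop:pinwheel}). Interlocking pinwheels then give arbitrarily large unions whose closures must be convex (Theorem~\ref{thm:rigid}).

The other two questions in~\cite[\S1]{gaps} are whether the closed embedding dimension of a $3$-sparse code can exceed the open one, and whether the two can differ by more than one. We answer both affirmatively, with all dimensions finite. The open embedding dimension can be at most $4$ while the closed one is arbitrarily large (Theorem~\ref{thm:gap}).

Lastly, we drop the sparsity assumption. The open embedding dimension can then be exponential in $n$~\cite{phenomena}, but to our knowledge no code on $n$ neurons was known to have finite closed embedding dimension greater than $n$ (see~\cite[\S3.2]{thesis}). We give codes for which it equals $\binom{n-2}{\lfloor (n-2)/2\rfloor}$ (Theorem~\ref{thm:exponential}).

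The article is organized as follows. Section~\ref{sec:background} gives definitions and the known results that we use. The rigidity theorem is proved in Section~\ref{sec:rigid}, and unboundedness in Section~\ref{sec:unbounded}. Section~\ref{sec:gap} compares the open and closed dimensions, and Section~\ref{sec:exponential} contains the exponential bound. Remaining questions are discussed in Section~\ref{sec:discussion}.

\section{Background} \label{sec:background}

Here we fix notation (Section~\ref{sec:codes}) and state four results from the literature (Section~\ref{sec:tools}).

\subsection{Codes and embedding dimensions} \label{sec:codes}

We write $\cl(Y)$, $\partial Y$, and $\conv(Y)$ for the closure, boundary, and convex hull of $Y\subseteq\R^d$, and $[x,y]$ for a line segment. A {\em flat} is a nonempty affine subspace.

\begin{definition}
A {\em code} $\code$ on a finite set of {\em neurons} is a family of subsets, called {\em codewords}, that includes $\emptyset$. It is {\em $k$-sparse} if all codewords have size at most $k$. Given a set $U_i\subseteq\R^d$ for each neuron $i$, the neuron $i$ {\em fires} at the points of $U_i$, and the {\em codeword at} $x\in\R^d$ is $\{i \mid x\in U_i\}$. The sets $U_i$ {\em realize} $\code$ if the codewords that occur in this way are exactly those of $\code$. The points with codeword $\sigma$ form the {\em atom} of $\sigma$.
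\end{definition}

We abbreviate $\{1,2,3\}$ to $123$, and we put $U_\sigma:=\bigcap_{i\in\sigma}U_i$.

\begin{definition}
A realization is {\em open-convex} ({\em closed-convex}) if its sets are convex and open (closed). An open-convex realization is {\em nondegenerate} if the closures of its sets realize the same code. The least $d$ for which $\code$ has a realization in $\R^d$ of each of these three kinds is denoted by $\odim(\code)$, $\cdim(\code)$, and $\ndim(\code)$, respectively, with value $\infty$ if there is none.
\end{definition}

By~\cite[Theorem~3.1]{source}, this notion of nondegeneracy agrees with the original one of Cruz {\em et al.}~\cite{cruz}. Clearly $\ndim(\code)$ is at least as large as the other two dimensions.

\subsection{Results from the literature} \label{sec:tools}

\begin{proposition}[Nerve theorem; see~\cite{bjorner}] \label{prop:nerve}
The union of finitely many convex open sets in $\R^d$ is homotopy equivalent to their nerve.
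\end{proposition}

\begin{proposition}[Tietze--Nakajima; see~\cite{valentine}] \label{prop:tietze}
Let $Y\subseteq\R^d$ be closed and connected. If every point of $Y$ is the center of a ball whose intersection with $Y$ is convex, then $Y$ is convex.
\end{proposition}

\begin{proposition}[Warren~\cite{warren}] \label{prop:warren}
If $m\ge v$, then $m$ real polynomials of degree at most $2$ in $v$ variables attain at most $(8\mathrm{e}m/v)^v$ sign vectors in $\{+,-\}^m$.
\end{proposition}

\begin{proposition}[Jeffs's sunflower theorem~\cite{sunflowers,phenomena}] \label{prop:sunflower}
Let $V_1,\dots,V_N\subseteq\R^d$ be convex open sets whose pairwise intersections all equal one nonempty set $V$, and let $p_i\in V_i$. If $N>d$, then $\conv\{p_1,\dots,p_N\}$ meets $V$.
\end{proposition}

\section{Rigid structures in $3$-sparse codes} \label{sec:rigid}

This section gives combinatorial conditions that force a union of sets to be convex, or to have convex closure. We state them and treat closed sets in Section~\ref{sec:braced}. In Section~\ref{sec:bend} we locate the points at which a union of open sets can bend. We analyze pinwheels in Section~\ref{sec:pinwheel} and finish the proof in Section~\ref{sec:proof-rigid}. Throughout the section, $\code$ is a $3$-sparse code.

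\subsection{Braced and locked sets} \label{sec:braced}

A {\em pair} of $\code$ is a two-element subset of a codeword.

\begin{definition} \label{def:braced}
Let $E$ be a nonempty set of pairs. The graph $G_E$ has vertex set $E$, and distinct $e,e'\in E$ are adjacent if $e\cup e'\in\code$. In that case $e\cap e'$ is a single neuron, the {\em color} of the edge. We call $E$ {\em braced} if $G_E$ is connected and $\{v\}\notin\code$ for every color $v$ that occurs. Given a realization, we put $U(E):=\bigcup_{e\in E}U_e$.
\end{definition}

By $3$-sparsity, distinct pairs $e$ and $e'$ are adjacent if and only if $U_e$ meets $U_{e'}$.

\begin{definition} \label{def:locked}
A {\em pinwheel} of $\code$ is a cyclic sequence $(v_i)_{i\in\mathbb{Z}/5}$ of five distinct neurons such that $\{v_{i-1},v_i,v_{i+1}\}\in\code$ and $\{v_i\}\notin\code$ for all $i$. These five codewords are its {\em triples}, and the sets $\{v_i,v_{i+1}\}$ are its {\em pairs}.

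A braced set $E$ is {\em locked} if the following holds: whenever $(e,e')$ and $(e',e'')$ are edges of $G_E$ with different colors, $e,e',e''$ are consecutive pairs of a pinwheel whose five pairs all lie in $E$.
\end{definition}

\begin{example}
The code $\{123,234,345,145,125,12,23,34,45,15,\emptyset\}$ consists of a single pinwheel, and its five pairs form a locked set. This is the code $C15$ of Goldrup and Phillipson~\cite{goldrup}, which is open-convex but not closed-convex. The name ``pinwheel'' is taken from the description of its planar realization in~\cite[\S4.1]{source}.
\end{example}

\begin{theorem}[Rigidity] \label{thm:rigid}
Let $E$ be a set of pairs of a $3$-sparse code.
\begin{enumerate}[label=(\roman*)]
\item If $E$ is braced, then $U(E)$ is convex in every closed-convex realization.
\item If $E$ is locked, then $\cl(U(E))$ is convex in every open-convex realization.
\end{enumerate}
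\end{theorem}

Part~(i) is a variant of the path criterion of~\cite[\S4.2]{source} that allows branching.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(i)]
The set $U(E)$ is closed and connected. Take a point of $U(E)$, with codeword $\tau$, and a ball $B$ around it that misses every $U_j$ with $j\notin\tau$. Let $x\in U_e\cap B$ and $y\in U_{e'}\cap B$, where $e,e'\in E$. Then $e,e'\subseteq\tau$. If $e=e'$, then $[x,y]\subseteq U_e$. Otherwise $\tau=e\cup e'$, so $(e,e')$ is an edge, say of color $v$. The codeword at any point of $[x,y]$ contains $v$, lies in $\tau$, and is not $\{v\}$. It therefore contains $e$ or $e'$. So $U(E)\cap B$ is convex, and Proposition~\ref{prop:tietze} applies.
\end{proof}

\subsection{Where open sets can bend} \label{sec:bend}

For the rest of Section~\ref{sec:rigid}, we fix an open-convex realization of $\code$ in $\R^d$.

\begin{lemma} \label{lem:one-color}
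Suppose that $\{v\}\notin\code$, that every pair in $E$ contains $v$, and that $G_E$ is connected. Then $U(E)$ is convex.
\end{lemma}

\begin{proof}
Let $E_v$ be the set of all pairs containing $v$. The sets $U_e$ with $e\in E_v$ have union $U_v$, and no three of them meet. So their nerve is the graph $G_{E_v}$, which is a tree by Proposition~\ref{prop:nerve}.

Let $x\in U_e$ and $y\in U_{e'}$, where $e,e'\in E$. The nonempty sets $U_f\cap[x,y]$, for $f\in E_v$, are relatively open intervals that cover $[x,y]$. Their intersection graph is a connected subgraph of the tree, so it contains the unique path from $e$ to $e'$. The intervals along this path already cover $[x,y]$. The path lies in $G_E$, because $G_E$ is connected.
\end{proof}

Below, a {\em half-disc} is closed and two-dimensional, and its {\em center} is the midpoint of its diameter.

\begin{lemma} \label{lem:half-disc}
Let $Z\subseteq\R^d$ be open. Suppose that $[x,y]\cup[y,z]\subseteq Z$ but $[x,z]\nsubseteq Z$. Then every neighborhood of the triangle $xyz$ contains a half-disc $D$, lying in the plane of the triangle, whose center $w$ satisfies $w\notin Z$ and $D\smallsetminus\{w\}\subseteq Z$.
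\end{lemma}

\begin{proof}
The points $x,y,z$ are not collinear. Extend the two sides at $y$ slightly beyond $x$ and $z$. This gives a triangle $T$ in the given neighborhood that has two sides in $Z$, and whose relative interior meets the compact set $F:=T\smallsetminus Z$. Take Euclidean coordinates $(s,t)$ on the plane so that the third side lies on $t=0$ and $T$ lies in $t\ge0$.

For small $\varepsilon>0$, the function $\varphi:=t+\varepsilon s^2$ attains its maximum over $F$ at a point $w$ with $t>0$. So $w$ is in the relative interior of $T$. Every $p\neq w$ with $\nabla\varphi(w)\cdot(p-w)\ge0$ satisfies $\varphi(p)>\varphi(w)$, and hence $p\notin F$. A small half-disc at $w$ in this half-plane has the required properties.
\end{proof}

\begin{lemma} \label{lem:bend}
Let $E$ be braced, and let $D$ be a half-disc with center $w$. Suppose that $w\notin U(E)$ and $D\smallsetminus\{w\}\subseteq U(E)$. Then $G_E$ has edges $(e,e')$ and $(e',e'')$ of different colors such that $w\in\cl(U_e)\cap\cl(U_{e''})$.
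\end{lemma}

\begin{proof}
Shrink $D$ so that every $U_e$ that meets $D$ has $w$ in its closure. Let $E'$ consist of those $e\in E$ for which $U_e$ meets $D$. As $D\smallsetminus\{w\}$ is connected, so is $G_{E'}$. If the conclusion fails, then either $E'$ is a single pair or all edges of $G_{E'}$ have one color. In both cases $U(E')$ is convex, in the second by Lemma~\ref{lem:one-color}. It contains both ends of the diameter of $D$, and so it contains $w$. This is a contradiction.
\end{proof}

\subsection{Pinwheels are rigid} \label{sec:pinwheel}

The proof of the next result uses a shortest pentagon, in the spirit of the minimum-distance arguments that~\cite{source,cruz,goldrup} apply to closed sets.

\begin{proposition} \label{prop:pinwheel}
Let $(v_i)$ be a pinwheel. Put $A_i:=U_{v_i}\cap U_{v_{i+1}}$ and $X:=\bigcup_i A_i$. Then there is a flat $R$ of codimension two that meets $\conv(X)$ and satisfies:
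\begin{enumerate}[label=(\roman*)]
\item $\cl(A_{i-1})\cap\cl(A_{i+1})\subseteq R$ for all $i$, and
\item $X=\conv(X)\smallsetminus R$.
\end{enumerate}
\end{proposition}

\begin{proof}
All indices are taken modulo $5$. The open set $S_j:=A_{j-1}\cap A_j$ is nonempty. The union $A_{i-1}\cup A_i$ is convex by Lemma~\ref{lem:one-color}, and it is disjoint from $A_{i+2}$ by $3$-sparsity. So there is an affine function $g_i$ that is positive on $A_{i-1}\cup A_i$ and negative on $A_{i+2}$. In particular,
\begin{equation} \label{eq:signs}
g_i>0 \text{ on } S_{i-1},S_i,S_{i+1}, \qquad g_i<0 \text{ on } S_{i+2},S_{i+3}.
\end{equation}
No two of these five sign patterns are equal or opposite. Hence, on a flat that meets every $S_j$, no two of the $g_i$ are proportional. Let $R$ be the set of common zeros of the $g_i$.

\medskip\noindent
{\bf Step One: $R$ is a flat of codimension two.}
If $a\in S_{j-1}$ and $b\in S_{j+1}$, then $[a,b]$ lies in $A_{j-1}\cup A_j$ and meets both sets, so it meets $S_j$. Let $T$ be the convex hull of any three points chosen from $S_1$, $S_3$, and $S_0$, respectively. Then $T$ meets every $S_j$. It is a nondegenerate triangle, because the intersection graph of the sets $A_i\cap T$ is a $5$-cycle, which is not the intersection graph of intervals on a line. We claim that $T$ meets $R$.

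Put $C_j:=\cl(S_j\cap T)$. By compactness, every segment from $C_{j-1}$ to $C_{j+1}$ meets $C_j$. Choose points $z_j\in C_j$ that minimize $\sum_j|z_j-z_{j+1}|$. Then $z_j\in[z_{j-1},z_{j+1}]$ for each $j$, since otherwise we could move $z_j$ onto this segment and decrease the sum. So each extreme point of $\conv\{z_0,\dots,z_4\}$ equals $z_j$ for two consecutive values of $j$, and there are at most two extreme points.

Suppose that there are two, $a\ne b$. After shifting indices and possibly exchanging $a$ and $b$, we have $z_0=z_1=a$, $z_2=z_3=b$, and $z_4\in[a,b]$. The inequalities~\eqref{eq:signs} hold weakly on the sets $C_j$, which gives
\[
g_4(a)=g_4(b)=0,\qquad g_1(a)\ge g_1(b)=0\ge g_1(z_4),\qquad g_2(b)\ge g_2(a)=0\ge g_2(z_4).
\]
If $z_4\ne b$, then $g_1(a)=0$. If $z_4=b$, then $g_2(b)=0$. In both cases two of the $g_i$ vanish on the line $ab$, so they are proportional on the plane of $T$. This is impossible. Hence all $z_j$ coincide, and by~\eqref{eq:signs} every $g_i$ vanishes at this point. The claim follows, and in particular $R$ meets $\conv(X)$.

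The vertices of $T$ range over open sets, and a generic triangle misses any given flat of codimension at least three. So $R$ has codimension at most two. As no two of the $g_i$ are proportional, the codimension is exactly two, and any two of the $g_i$ cut out $R$. Each of $g_{i-1}$ and $g_{i+2}$ has opposite signs on $A_{i-1}$ and $A_{i+1}$. This proves~(i). Also $X\cap R=\emptyset$, because $g_i>0$ on $A_i$.

\medskip\noindent
{\bf Step Two: $X\cap H$ is convex for every open half-space $H$ with $R\subseteq\partial H$.}
Let $\pi:\R^d\to\R^2$ be an affine surjection with $\pi^{-1}(0)=R$. The directions of the vectors in $\pi(A_i)$ form an open arc $\gamma_i$ of the circle. Consecutive arcs meet. The arcs $\gamma_i$ and $\gamma_{i+2}$ are disjoint, because $g_i$ is a linear function of $\pi$. So the intersection graph of the arcs is a $5$-cycle, and they must cover the circle.

The half-space $H$ corresponds to an open half-circle, and $A_i$ meets $H$ exactly when $\gamma_i$ meets this half-circle. The arcs that meet the half-circle cover it, so their indices are cyclically consecutive. Each set $(A_{i-1}\cup A_i)\cap H$ is convex. Therefore $X\cap H$ is connected, and any two of its points are joined by a polygonal path inside it.

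If $X\cap H$ is not convex, then some path with two segments cannot be shortened: $[x,y]\cup[y,z]\subseteq X\cap H$ but $[x,z]\nsubseteq X$. The five pairs of the pinwheel form a braced set. So Lemmas~\ref{lem:half-disc} and~\ref{lem:bend} give a point $w\in H\cap\cl(A_{i-1})\cap\cl(A_{i+1})$ for some $i$. This contradicts~(i).

\medskip\noindent
{\bf Step Three: proof of (ii).}
A segment that misses $R$ lies in a half-space $H$ as above. So if $x,y\in X$ and $[x,y]$ misses $R$, then $[x,y]\subseteq X$. Such $(x,y)$ are dense in $X\times X$. Hence $\cl(X)$ is convex, and $X$ is dense in the open set $\conv(X)$.

Let $z\in\conv(X)\smallsetminus R$, and take an open ball $B\subseteq\conv(X)\smallsetminus R$ centered at $z$. The set $X\cap B$ and its reflection through $z$ are open and dense in $B$, so they meet. Thus $z$ is the midpoint of a segment in $B$ with both ends in $X$, and so $z\in X$.
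\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}(ii)} \label{sec:proof-rigid}

\begin{proof}
Consider the pinwheels $c$ whose five pairs lie in $E$. If there are none, then $G_E$ has at most one color, and Lemma~\ref{lem:one-color} shows that $U(E)$ is convex. Otherwise, let $X_c$ and $R_c$ be as in Proposition~\ref{prop:pinwheel}, and put
\[
Z:=U(E)\cup\bigcup_c\conv(X_c).
\]
The set $Z$ is open and connected, it has the same closure as $U(E)$, and $Z\smallsetminus U(E)\subseteq\bigcup_c R_c$.

Call a triple of points {\em generic} if it spans a plane that meets each $R_c$ in exactly one point, and that point is not in $\partial\conv(X_c)$. Generic triples include a dense open set of triples. Indeed, the triples whose plane is transverse to $R_c$ form a dense open set. On this set the intersection point varies continuously, and it can be moved freely within $R_c$ by translating the triple. Moreover, $R_c\cap\partial\conv(X_c)$ is closed and nowhere dense in $R_c$, because $R_c$ meets the open convex set $\conv(X_c)$.

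We claim that if $(x,y,z)$ is generic and $[x,y]\cup[y,z]\subseteq Z$, then $[x,z]\subseteq Z$. If not, Lemma~\ref{lem:half-disc} gives a half-disc $D$ in the plane $xyz$, with center $w\notin Z$, such that $D\smallsetminus\{w\}\subseteq Z$. The flats $R_c$ meet this plane in finitely many points. So after shrinking $D$ we have $D\smallsetminus\{w\}\subseteq U(E)$. Take $e,e',e''$ as in Lemma~\ref{lem:bend}. Since $E$ is locked, they are consecutive pairs of some pinwheel $c$. By Proposition~\ref{prop:pinwheel}(i), we have $w\in R_c\cap\cl(X_c)$. By genericity, $w\in\conv(X_c)\subseteq Z$. This contradiction proves the claim.

Finally, join any two points of $Z$ by a polygonal path $y_0,\dots,y_m$ in $Z$. Perturb its vertices so that all triples $(y_0,y_i,y_{i+1})$ with $1\le i<m$ are generic. The claim and induction give $[y_0,y_m]\subseteq Z$. The perturbation can be arbitrarily small, so $\cl(Z)$ is convex.
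\end{proof}

\section{Unbounded embedding dimension} \label{sec:unbounded}

This section is devoted to our main result.

\begin{theorem} \label{thm:main}
For all sufficiently large $n$, there are $3$-sparse codes $\code$ and $\code'$, each on at most $n$ neurons, such that
\[
\frac{n^{1/3}}{60}\le\odim(\code)<\infty
\qquad\text{and}\qquad
\frac{n^{1/3}}{60}\le\cdim(\code')\le\ndim(\code')<\infty.
\]
\end{theorem}

In Section~\ref{sec:nets} we describe set systems that cannot be modeled by convex sets in low dimension. We then build planar pieces in which rigid structures branch (Section~\ref{sec:switches}) and assemble them into convex codes (Section~\ref{sec:assembly}). In Section~\ref{sec:lower} we show that every realization of such a code contains a model of the set system.

\subsection{Nets} \label{sec:nets}

\begin{definition}
A {\em net} $\net$ consists of a finite set $\Pi$ and partitions $\calB_1,\dots,\calB_r$ of $\Pi$, with $r\ge2$, such that any two blocks from different partitions share at most one point. Blocks from different partitions are regarded as distinct, even if they are the same singleton. We write $\sep(\net)$ for the least $d$ admitting a map $\Pi\to\R^d$ under which any two disjoint blocks have images with disjoint convex hulls.
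\end{definition}

The next lemma is a known counting argument. It goes back to Alon, Frankl, and R\"odl~\cite{afr}, and Frick, Hosseini, and Vasileuski apply it to the incidences of a finite plane~\cite{fhv}. A related result is Tancer's theorem that finite projective planes cannot be represented by convex sets in any fixed dimension~\cite{tancer}.

\begin{lemma} \label{lem:net}
For every prime $q\ge29$, there is a net $\net$ with $q^2$ points, $q$ partitions, and at most $2q^2$ blocks, such that $\sep(\net)>(q-8)/16$.
\end{lemma}

\begin{proof}
Let $\Pi:=\mathbb{F}_q^2$. The $q^2$ non-vertical lines form $q$ partitions of $\Pi$, one for each slope. Give a sign to each of the $m:=q^3$ incidences $p\in L$. Split every line into its positive and negative parts, and discard empty parts. The result is a net.

Let $d:=\lfloor(q-8)/16\rfloor$, and suppose that $\sep\le d$ for this net. Then there are points $z_p\in\R^d$ and affine functions $f_L$ on $\R^d$ such that $f_L(z_p)$ has the prescribed sign whenever $p\in L$. The expressions $f_L(z_p)$ are $m$ quadratic polynomials in $v:=(2d+1)q^2\le m/8$ variables. By Proposition~\ref{prop:warren}, they attain at most
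\[
(8\mathrm{e}m/v)^v\le(64\mathrm{e})^{m/8}<2^m
\]
sign vectors. So some choice of signs gives a net with $\sep\ge d+1$.
\end{proof}

\subsection{Switches and splitters} \label{sec:switches}

We use coordinates $(s,t)$ on $\R^2$ and call $t$ the {\em height}. {\em Mirror images} refer to the reflection $s\mapsto-s$. Let $Q:=\{|s|<t\}$. An {\em upward cone} is the image of $Q$ under an affine bijection that changes heights by $t\mapsto t_0+\lambda t$ with $\lambda>0$. Two examples are $K_+:=\{s<t<24+2s\}$ and its mirror image $K_-$.

A switch is one of the two planar realizations defined below. Each has three disjoint, ordered sets of neurons, called {\em ports}: an {\em input}, a {\em left output}, and a {\em right output}. It also has a {\em left route} and a {\em right route}, which are sets of pairs leading from the input to the respective output.

\begin{definition}
The {\em plain switch} has neurons $1,\dots,7$ and sets
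\begin{align*}
P_1&:=Q\cap\{t<24-2s,\ t<30\}, & P_3&:=Q\cap\{8<t<27\},\\
P_4&:=Q\cap\{t<24-2s,\ t>26\}, & P_5&:=Q\cap\{t<24-2s,\ t>29\}.
\end{align*}
The sets $P_2,P_6,P_7$ are the mirror images of $P_1,P_4,P_5$, respectively. The input is $(1,2)$, the left output is $(4,5)$, and the right output is $(6,7)$. The left route is $\{12,13,14,45\}$, and the right route is $\{12,23,26,67\}$.
\end{definition}

Reading upward, we find that the nonempty codewords of the plain switch are
\[
12;\quad 123,\ 13,\ 23;\quad 3;\quad 134,\ 236;\quad 14,\ 26;\quad 145,\ 267;\quad 45,\ 67.
\]
The {\em closed version}, in which all inequalities are weak, has the same codewords.

\begin{definition}
The {\em pinwheel switch} has neurons $0,\dots,8$ and sets
\begin{align*}
P_0&:=Q\cap\{7t+2|s|<63\}, & P_1&:=Q\cap\{t<9+s,\ t<12\},\\
P_3&:=Q\cap\{9+s/2<t<24+2s\}, & P_5&:=Q\cap\{s>0,\ 18-s<t<24+2s\},\\
P_6&:=Q\cap\{42-5s<t<24+2s\}.
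\end{align*}
The sets $P_4,P_2,P_7,P_8$ are the mirror images of $P_1,P_3,P_5,P_6$, respectively. The input is $(1,0,4)$, the left output is $(2,7,8)$, and the right output is $(3,5,6)$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.3cm,font=\scriptsize]
\draw[thick] (0,0)--(20,20);
\draw[thick] (0,24)--(3.5,31);
\draw[dashed] (0,0)--(0,24);
\draw (0,9)--(4.5,4.5) (0,9)--(6,6) (0,9)--(7,7) (0,9)--(18,18) (0,9)--(3,12)--(12,12);
\draw (7,7)--(2.571,29.143) (8,8)--(0,24) (9,9)--(0,18);
\filldraw[fill=white] (0,9) circle (2pt) node[left]{$o$};
\filldraw[fill=white] (6,12) circle (2pt) node[above right]{$o'$};
\node at (1.5,4.5){$014$}; \node at (4.2,5.9){$01$}; \node at (5.5,6.85){$012$};
\node at (4.3,9.3){$12$}; \node at (3.2,11.35){$123$}; \node at (1.3,13.5){$23$};
\node at (1.2,19){$235$}; \node at (2.4,23.5){$35$}; \node at (10,22){$356$};
\node at (11.5,13.4){$56$}; \node at (9.2,11){$156$}; \node at (8.05,9){$16$};
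\node at (7.2,8.4){$126$};
\end{tikzpicture}
\caption{The right half of the pinwheel switch. No neuron fires at $o$ or $o'$.}
\label{fig:switch}
\end{figure}

\begin{table}[ht]
\begin{tabular}{ll@{\qquad\qquad}ll}
\hline
Codeword & Vertices & Codeword & Vertices\\
\hline
$014$ & $o,\ (0,0),\ (9/2,9/2)$ & $126$ & $o',\ (7,7),\ (8,8)$\\
$01$ & $o,\ (9/2,9/2),\ (6,6)$ & $16$ & $o',\ (8,8),\ (9,9)$\\
$012$ & $o,\ (6,6),\ (7,7)$ & $156$ & $o',\ (9,9),\ (12,12)$\\
$12$ & $o,\ (7,7),\ o'$ & $56$ & $o',\ (12,12),\ (18,18)$\\
$123$ & $o,\ o',\ (3,12)$ & $35$ & $o',\ (18/7,204/7),\ (0,24)$\\
$23$ & $o,\ (3,12),\ o',\ (0,18)$ & $235$ & $o',\ (0,24),\ (0,18)$\\
\hline
\end{tabular}
\smallskip
\caption{The bounded regions in Figure~\ref{fig:switch}, where $o=(0,9)$ and $o'=(6,12)$.}
\label{tab:switch}
\end{table}

The sets of the pinwheel switch divide $Q\cap\{s\ge0,\ t<24+2s\}$ into the twelve polygons of Table~\ref{tab:switch} and one unbounded region, with codeword $356$; see Figure~\ref{fig:switch}. No neuron fires at $o$ or $o'$. Every other point on a boundary between two regions has the smaller of their two codewords. Hence the nonempty codewords are exactly the pairs and triples of three pinwheels: the {\em central} one $(0,1,2,3,4)$, the {\em right} one $(1,2,3,5,6)$, and the {\em left} one $(4,3,2,7,8)$. The left (right) route consists of the pairs of the central pinwheel and of the left (right) pinwheel.

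Both switches have the following properties, which can be read from the inequalities.
\begin{enumerate}[label=(S\arabic*)]
\item For $v$ in the input, $P_v=Q\cap\widetilde P_v$ for a convex polyhedron $\widetilde P_v$ that contains $[-4,4]^2$. All other sets lie in $Q\cap\{t>4\}$.
\item Above height $30$, the sets of the left output coincide with $K_-$, the sets of the right output coincide with $K_+$, and all other sets are empty. The cones $K_-$ and $K_+$ are disjoint there.
\item Each port is a codeword. The two-element codewords inside a port are its consecutive entries. A route contains those in the input and in its own output, and it contains no pair inside the other output.
\end{enumerate}

\begin{definition}
Fix one type of switch and $r\ge2$. Take $r-1$ copies of its code, and identify the right output of each copy, in order, with the input of the next. The union of these codes is the {\em $r$-splitter}. Its {\em input} is the input of the first copy. For $j<r$, its {\em $j$-th output} is the left output of copy $j$. Its {\em $r$-th output} is the right output of the last copy.
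\end{definition}

All sets constructed in this section are polyhedra given by strict linear inequalities. For the plain switch, Lemma~\ref{lem:splitter} and the construction in Proposition~\ref{prop:upper} apply equally when all inequalities are made weak. We take the constants large enough for both versions.

\begin{lemma} \label{lem:splitter}
The $r$-splitter has a realization by convex polyhedra $P_v\subseteq Q$ with the following property. There are a number $h$ and upward cones $K_1,\dots,K_r$ such that, above height $h$, the cones are pairwise disjoint, the sets of the $j$-th output coincide with $K_j$, and all other sets are empty.
\end{lemma}

\begin{proof}
For $r=2$ this is (S2). Assume that we have a realization for $r$, and let $\alpha$ be an affine map that exhibits $K_r=\alpha(Q)$ as an upward cone. Compose $\alpha$ with a large dilation about the apex of $K_r$. We may then assume that $\alpha([-4,4]^2)$ contains $Q\cap\{t\le h\}$, and that the line $\alpha(\{t=4\})$ lies above height $h$.

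For each neuron $v$ of the $r$-th output, intersect its set with $\alpha(\widetilde P_v)$, where $\widetilde P_v$ belongs to the corresponding input neuron of the switch. For each new neuron, take the image under $\alpha$ of its set in the switch. By (S1), nothing changes on or below the line $\alpha(\{t=4\})$. Above height $h$, nothing changes outside $K_r$, and inside $K_r$ we see exactly the image of the switch. So the new sets realize the $(r+1)$-splitter. By (S2), we may take $\alpha(K_-)$ and $\alpha(K_+)$ as the last two cones, and the height of $\alpha(\{t=30\})$ as the new $h$.
\end{proof}

For a copy of the switch placed by the map $\alpha$, we call $t\circ\alpha^{-1}$ its {\em local height}.

\subsection{The code of a net} \label{sec:assembly}

\begin{definition}
Let $\net$ be a net with point set $\Pi$ and partitions $\calB_1,\dots,\calB_r$. Take one $r$-splitter for each $p\in\Pi$. For each block $\ell\in\calB_j$, identify the $j$-th outputs of the splitters of all $p\in\ell$, in order, and call the result the {\em port of $\ell$}. The union of the splitters is denoted by $\Cplain(\net)$ or $\Cpin(\net)$, according to the type of switch.
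\end{definition}

Both codes are $3$-sparse. There are $(r-1)|\Pi|$ switches, and every port is either the input of a switch or the port of a block. So if $\net$ has $b$ blocks, then the number of neurons is at most
\begin{equation} \label{eq:count}
3(r-1)|\Pi|+3b.
\end{equation}

\begin{proposition} \label{prop:upper}
For every net $\net$, both $\odim(\Cpin(\net))$ and $\ndim(\Cplain(\net))$ are at most $|\Pi|+1$.
\end{proposition}

\begin{proof}
We place the splitters near the vertices of a large simplex, and the port of each block along the corresponding face.

Take $P_v$, $K_j$, and $h$ from Lemma~\ref{lem:splitter}. Increase $h$ so that $(-h,h)^2$ meets every atom of the splitter. Let $u_j$ be a vector of height $1$ that points from the apex of $K_j$ into its interior. For distinct $p,p'\in\Pi$, put $u_{pp'}:=u_j$ if a block of $\calB_j$ contains both points; there is at most one such $j$. If there is none, put $u_{pp'}:=(0,1)$.

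For a large number $M$, define
\[
W:=\Big\{(x,y)\in\R^\Pi\times(-h,h)^2 \ \Big|\ \sum_p x_p=M,\ \ x_p>-1\text{ for all }p\Big\}.
\]
This is an open convex subset of a flat of dimension $|\Pi|+1$, which will be our ambient space. Define affine maps to the plane, and a half-space for each block $\ell$, by
\[
\pi_p(x,y):=y+\sum_{p'\ne p}x_{p'}u_{pp'},\qquad H_\ell:=\Big\{\sum_{p\in\ell}x_p>2M/3\Big\}.
\]
Let $\Omega_p$ be the part of $W$ on which $\pi_p$ has height at most $h$. That height equals $y_2+M-x_p$. So on $\Omega_p$ we have $x=M\mathbf{e}_p+O(1)$, where $\mathbf{e}_p$ is a standard basis vector and the error is bounded independently of $M$. Hence the following hold for large $M$.
\begin{enumerate}[label=(\alph*)]
\item The sets $\Omega_p$ are pairwise disjoint. Also, $\Omega_p\subseteq H_\ell$ if $p\in\ell$, and $\Omega_p\cap H_\ell=\emptyset$ otherwise.
\item If distinct points $p,p'$ lie in a block of $\calB_j$, then $\pi_{p'}(\Omega_p)\subseteq K_j\cap\{t>h\}$. Indeed, $\pi_{p'}=Mu_j+O(1)$ on $\Omega_p$.
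\item If $\ell$ and $\ell'$ are disjoint blocks, then $W\cap H_\ell\cap H_{\ell'}=\emptyset$.
\end{enumerate}
Now define
\[
U_v:=\begin{cases}
W\cap H_\ell\cap\bigcap_{p\in\ell}\pi_p^{-1}(P_v) & \text{if $v$ is in the port of the block $\ell$,}\\
W\cap\pi_p^{-1}(P_v) & \text{if $v$ is any other neuron of the splitter of $p$.}
\end{cases}
\]
In the second case, $U_v\subseteq\Omega_p$.

Let $(x,y)\in\Omega_p$. By (a), only neurons of the splitter of $p$ can fire there. By (a) and (b), such a neuron $v$ fires exactly when $\pi_p(x,y)\in P_v$. So the codeword at $(x,y)$ belongs to that splitter. All codewords of the splitter occur, because $\pi_p(M\mathbf{e}_p,y)=y$.

Next, let $(x,y)\in W$ lie in no $\Omega_p$. Only neurons in ports of blocks can fire there, and the neurons of one port fire together. The ports of two disjoint blocks cannot both fire, by (c). Neither can the ports of two blocks through a point $p$, because the cones $K_j$ are disjoint above height $h$. So the codeword is empty or a single port, and it belongs to the code.

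Thus the sets $U_v$ form an open-convex realization. For the plain switch, the same inequalities taken weakly realize the same code. They define the closures of the nonempty sets $U_v$, so the realization is nondegenerate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:lower}

Let $\ell\in\calB_j$ be a block and let $p\in\ell$. In the splitter of $p$, take the right routes of copies $1,\dots,j-1$ and, if $j<r$, the left route of copy $j$. Together they lead from the input of the splitter to the port of $\ell$. Let $E_\ell$ be the union of these routes over all $p\in\ell$. We say that $\ell$ {\em uses} these routes, their switches, and the ports at their two ends.

\begin{lemma} \label{lem:routes}
The set $E_\ell$ is braced in $\Cplain(\net)$ and locked in $\Cpin(\net)$. In both codes, if $\ell$ and $\ell'$ are disjoint blocks, then no codeword contains both a member of $E_\ell$ and a member of $E_{\ell'}$.
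\end{lemma}

\begin{proof}
Two points lie in at most one common block. So the neurons shared by two distinct switches, if there are any, form a single port. Also, if $\ell$ uses a port, then it uses every switch that has this port. Together with (S3), this gives the following fact:
\begin{quote}
$(\ast)$ If both neurons of some $e\in E_\ell$ belong to a switch, then $\ell$ uses that switch, and $e$ lies in the one route that $\ell$ uses there.
\end{quote}
Every codeword belongs to a switch, and disjoint blocks use no common switch. So $(\ast)$ proves the last assertion.

The graph $G_{E_\ell}$ is connected, because each route is connected and routes that meet at a port share its two-element codewords. In $\Cplain(\net)$, the only singleton codewords are the copies of $3$. By $(\ast)$, each such neuron lies in at most one member of $E_\ell$, so it is not a color. In $\Cpin(\net)$ there are no singleton codewords. Hence $E_\ell$ is braced in both codes.

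It remains to show that $E_\ell$ is locked in $\Cpin(\net)$. Let $\mathcal{P}$ be the family of pinwheels that make up the routes used by $\ell$. In the pinwheel switch, a triple that contains two pairs of a route is a triple of one of the two pinwheels of that route. So, by $(\ast)$, every edge of $G_{E_\ell}$ joins consecutive pairs of a member of $\mathcal{P}$.

Let $e'\in E_\ell$. If $e'$ is a pair of only one member of $\mathcal{P}$, then the condition in Definition~\ref{def:locked} holds at $e'$. Otherwise, all members of $\mathcal{P}$ with the pair $e'$ share a triple $\tau\supseteq e'$. To see this, consider a right route; left routes are symmetric. The pairs $34$ and $16$ lie in only one member of $\mathcal{P}$. For $12$ and $23$ we take $\tau=123$. For $01$ and $04$ we take the input, and for $35$ and $56$ we take the right output.

The triple $\tau$ gives an edge at $e'$ that is common to all these pinwheels, and its color is one of the two neurons of $e'$. Each pinwheel gives one further edge at $e'$, and its color is the other neuron. So of two edges at $e'$ with different colors, one is the common edge. Hence both lie in one member of $\mathcal{P}$.
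\end{proof}

\begin{proposition} \label{prop:lower}
For every net $\net$, both $\odim(\Cpin(\net))$ and $\cdim(\Cplain(\net))$ are at least $\sep(\net)$.
\end{proposition}

\begin{proof}
Take an open-convex realization of $\Cpin(\net)$, or a closed-convex realization of $\Cplain(\net)$, in $\R^d$. For each $p\in\Pi$, choose a point $z_p$ whose codeword is the input of the splitter of $p$. Then $z_p\in U(E_\ell)$ for every block $\ell$ that contains $p$. Let $\ell$ and $\ell'$ be disjoint blocks. It suffices to show that $U(E_\ell)$ and $U(E_{\ell'})$ have disjoint convex hulls.

By Lemma~\ref{lem:routes}, these two sets are disjoint and Theorem~\ref{thm:rigid} applies to them. In the closed case they are convex, so we are done. In the open case each is a dense open subset of its convex hull, which is open. If the hulls met, then both sets would be dense and open in the intersection of the hulls, and so they would meet each other.
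\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bertrand's postulate, there is a prime $q$ with $\frac12(n/4)^{1/3}\le q\le(n/4)^{1/3}$. Let $\net$ be the net from Lemma~\ref{lem:net}, and put $\code:=\Cpin(\net)$ and $\code':=\Cplain(\net)$. By~\eqref{eq:count}, each code has at most $3q^2(q+1)\le4q^3\le n$ neurons. The dimensions in the theorem are finite by Proposition~\ref{prop:upper}. By Proposition~\ref{prop:lower} they exceed $(q-8)/16$, which is at least $n^{1/3}/60$ for large $n$.
\end{proof}

\section{Closed versus open embedding dimension} \label{sec:gap}

In this section we show that codes built from plain switches can be very flexible when open sets are allowed. This also explains why pinwheels were needed in Section~\ref{sec:unbounded}.

\begin{theorem} \label{thm:gap}
For every $d$, there is a $3$-sparse code $\code$ such that
\[
\odim(\code)\le4\qquad\text{and}\qquad d\le\cdim(\code)\le\ndim(\code)<\infty.
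\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:net}, there is a net with $\sep\ge d$. Let $\Pi$ be its point set and let $\ell_1,\dots,\ell_r$ be all of its blocks. Define a new net $\net$ on $\Pi$, whose $j$-th partition consists of $\ell_j$ and the singletons outside $\ell_j$. Then $\sep(\net)\ge d$ as well. Put $\code:=\Cplain(\net)$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, we only need an open-convex realization of $\code$ in $\R^2\times\R^2$.

Let $B$ be an open disc. For $p\in\Pi$, choose affine functions $g_p$, each less than $1$ on $B$ and negative at its center, such that the caps $B_p:=B\cap\{g_p>0\}$ are nonempty and have pairwise disjoint closures. Let $P_v$ be the open sets of Lemma~\ref{lem:splitter}. Below, neuron numbers and the local height $t$ refer to the switch in question. There are three kinds of neurons.
\begin{enumerate}
\item Suppose that the port of $\ell_j$ is a left output $(4,5)$; a right output is treated symmetrically. Let $F_j:=P_1\cap P_4$, which is the part of $P_4$ with $26<t<30$. Put
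\begin{align*}
U_4&:=\{(y,w)\in F_j\times B\mid g_p(w)<0\text{ for all }p\notin\ell_j\},\\
U_5&:=\{(y,w)\in U_4\mid t(y)>26+2g_p(w)\text{ for all }p\in\ell_j\}.
\end{align*}
\item For neuron $3$ of a switch in the splitter of $p$, put
\[
U_3:=\{(y,w)\in P_3\times B_p\mid t(y)<26+g_p(w)\}.
\]
\item Every other neuron $v$ belongs to the splitter of just one point $p$. Put $U_v:=P_v\times B_p$.
\end{enumerate}
All these sets are open and convex. We read off the codewords in each slice $\R^2\times\{w\}$.

Suppose first that $w\in B_p$, and let $g:=g_p(w)\in(0,1)$. Only neurons of the splitter of $p$ appear in the slice, and we see the planar splitter with two changes. In every switch, neuron $3$ ends at local height $26+g$ instead of $27$. In the port of each $\ell_j$ containing $p$, the second neuron starts at $26+2g$ instead of $29$, and both neurons end at $30$. The order of the thresholds is unchanged, since $26<26+g<26+2g<30$. So the codewords in the slice are those of the splitter of $p$, except for the ports of these blocks $\ell_j$.

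Now suppose that $w$ lies in no cap. Only the ports of $\ell_1,\dots,\ell_r$ can appear in the slice. The two neurons in the port of $\ell_j$ have the same slice, which is $F_j$ or empty, and it is $F_j$ when $w$ is the center of $B$. The sets $F_j$ are pairwise disjoint. So these slices supply the missing codewords and no others.
\end{proof}

\section{Exponential closed embedding dimension} \label{sec:exponential}

In this section we drop the sparsity assumption. A realization can be restricted to the affine hull of one point from each atom. So a finite embedding dimension of a code on $n$ neurons is always less than $2^n$. For closed sets, this trivial bound is sharp up to a factor of order $\sqrt n$.

\begin{theorem} \label{thm:exponential}
For every $n\ge4$, there is a code $\code$ on $n$ neurons with
\[
\cdim(\code)=\binom{n-2}{\lfloor(n-2)/2\rfloor}.
\]
\end{theorem}

The code is modeled on those with which Jeffs obtained exponential open embedding dimension~\cite{phenomena}. We add a neuron that forces the center of a sunflower to be full-dimensional in its petals. Extra codewords play a similar role in~\cite{non-monotonicity,liu}.

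\begin{proof}
Put $m:=n-2$ and $k:=\lfloor m/2\rfloor$, and let $F$ range over the $N:=\binom mk$ subsets of $[m]:=\{1,\dots,m\}$ of size $k$. On the neurons $[m]\cup\{\beta,\gamma\}$, define
\[
\code:=\big\{\emptyset,\ [m],\ [m]\cup\{\beta\}\big\}\ \cup\ \big\{\sigma\cup\{\beta\},\ \sigma\cup\{\beta,\gamma\}\ \big|\ \sigma\subseteq[m],\ |\sigma|\le k\big\}.
\]

For the upper bound, let $W:=\{x\in\R^N\mid x_F\ge-1\text{ for all }F\}$, and put
\[
U_i:=W\cap\{x_F\le0\text{ for all }F\not\ni i\}\quad\text{for } i\in[m],
\]
\[
U_\beta:=W\cap\Big\{\sum_F(x_F+1)\ge\tfrac12\Big\},\qquad
U_\gamma:=W\cap\Big\{\sum_F x_F\ge1\Big\}.
\]
The points of $W$ with no positive coordinate give the codewords $[m]$ and $[m]\cup\{\beta\}$. At any other point of $W$, neuron $\beta$ fires, and the neurons of $[m]$ that fire form the intersection of all $F$ with $x_F>0$. Every subset of size at most $k$ is such an intersection. Setting the other coordinates to zero and scaling, we obtain it both with and without $\gamma$. So $\cdim(\code)\le N$.

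For the lower bound, take any closed-convex realization, and put $K:=U_{[m]}$. For $F\neq F'$ we have $|F\cup F'|>k$, so $U_F\cap U_{F'}=K$. Let $z$ be a point with codeword $[m]$. The closed set $U_\beta$ misses a neighborhood of $z$, and the only codewords without $\beta$ are $\emptyset$ and $[m]$. So each $U_F$ coincides with $K$ near $z$. By convexity, $K$ and all the $U_F$ have the same affine hull $L$. The interiors $V_F$ of the sets $U_F$, taken in $L$, therefore have all pairwise intersections equal to the nonempty relative interior of $K$.

Choose $p_F\in U_F\cap U_\gamma$. The convex hull of these points is compact and lies in $U_\gamma$, so it has positive distance from $K$. Move each $p_F$ slightly so that it lies in $V_F$. The convex hull still misses $K$, and so Proposition~\ref{prop:sunflower} gives $\dim L\ge N$.
\end{proof}

\begin{example}
For $n=7$, the theorem gives a code with closed embedding dimension $10$.
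\end{example}

\section{Discussion} \label{sec:discussion}

Once three neurons may fire together, sparsity places no limit on the dimension that a convex code can require. The simplicial complexes of our $3$-sparse codes are all nerves of convex sets in $\R^5$. The large dimension is therefore caused by the covering relations, which a code records and a nerve does not.

We have not determined the rate of growth. For $3$-sparse codes on $n$ neurons, the largest finite open or closed embedding dimension lies between $n^{1/3}/60$ and the number of codewords, which is $O(n^3)$. It would be good to know the true exponent, and whether the exponent for $k$-sparse codes tends to infinity with $k$. For arbitrary codes, Theorem~\ref{thm:exponential} leaves a factor of order $\sqrt n$ undecided.

We also do not know whether Theorem~\ref{thm:gap} holds with the roles reversed. Can a $3$-sparse code have bounded closed embedding dimension and large but finite open embedding dimension? Pinwheels cannot give such a code. In a closed-convex realization, their five pairs would have a convex union by Theorem~\ref{thm:rigid}(i), although their nerve is a cycle. A positive answer would need a different source of rigidity for open sets.

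\end{document}
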